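# A one-page proof of the $O(\log^2\Delta)$ bound for conflict-free coloring of closed neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhyravarapu, Kalyanasundaram and Mathew proved that every graph of maximum degree $\Delta$ can be colored with $O(\log^2\Delta)$ colors so that every closed neighborhood contains some color exactly once. Their proof rests on a hypergraph coloring theorem of Pach and Tardos. We give a short direct proof, with an explicit constant, that quotes no earlier theorem. The same proof gives $O(\log k\log\Delta)$ colors for $K_{1,k}$-free graphs, answering a question of Bhyravarapu, Gupta, Kalyanasundaram and Mathew.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. In a vertex coloring, call $v$ *good* if some color appears exactly once in $N[v]$, and *bad* otherwise. The *closed neighborhood conflict-free chromatic number* $\chi_{CN}(G)$ is the least number of colors in a coloring of $G$ in which every vertex is good.

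### Known results

Let $G$ have $n$ vertices and maximum degree $\Delta$. Pach and Tardos [9] proved that $\chi_{CN}(G)=O(\log^2 n)$, and that $\chi_{CN}(G)=O(\log^{2+\varepsilon}\Delta)$ for every $\varepsilon>0$. Glebov, Szabó and Tardos [6] showed that some graphs need $\Omega(\log^2 n)$ colors. Bhyravarapu, Kalyanasundaram and Mathew [3] then proved the optimal bound
$$\chi_{CN}(G)=O(\log^2\Delta).$$

Their proof repeatedly removes a maximal set of vertices at pairwise distance at least 3, together with its neighbors. It then applies the following theorem, which carries most of the difficulty.

> **(PT)** [9, Theorem 1.2]. Suppose every edge of a hypergraph has at least $2r-1$ vertices and meets at most $\Gamma$ other edges. Then the vertices can be colored with $O(r\,\Gamma^{1/r}\log\Gamma)$ colors so that every edge contains some color exactly once.

Gupta and Mathew [7] gave a second proof, which extends to partial list colorings. It goes through a list version of (PT). I know of no earlier proof that avoids (PT).

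A graph is *$K_{1,k}$-free* if no vertex has $k$ pairwise nonadjacent neighbors. For such graphs, Bhyravarapu, Gupta, Kalyanasundaram and Mathew [2] proved the bounds $O(k\log\Delta)$ and $O(\log k\log n)$. The first was extended to partial list colorings in [8]. Whether $O(\log k\log\Delta)$ colors suffice is posed as an open question in [2, Section 3].

### What is new

We prove the following theorem from first principles, without (PT).

**Theorem.** *Let $G$ be a graph of maximum degree $\Delta\ge1$ in which no vertex has more than $s$ pairwise nonadjacent neighbors. Then*
$$\chi_{CN}(G)\le 7\,\lceil\log (2\Delta)\rceil\,\lceil\log (4s)\rceil+1 .$$

Every graph satisfies the hypothesis with $s=\Delta$. So every graph has
$$\chi_{CN}(G)\le 7\log^2\Delta+O(\log\Delta),$$
which is the theorem of [3] at full strength.

Taking $s=k-1$ answers the question of [2] affirmatively. The order $\log k\log\Delta$ is best possible at both ends of the range. For $k=\Delta+1$ this follows from [6]. For fixed $k\ge3$ it follows from the lower bound of Dębski and Przybyło [4] for line graphs of complete graphs.

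## 2. The proof

Put $t=7\lceil\log(2\Delta)\rceil$ and $\ell=\lceil\log(2s)\rceil$.

**Step 1: the coloring.** For $i=1,\dots,t$, let $I_i$ be a maximal independent set of $G-(I_1\cup\dots\cup I_{i-1})$. (It is empty if no vertices are left.) Let $R$ be the set of remaining vertices.

Independently, each vertex of $I_i$ takes the color $(i,j)$ with probability $2^{-j}$ for $j=1,\dots,\ell$, and otherwise takes the color $(i,0)$. All vertices of $R$ get one further color. This uses at most $t(\ell+1)+1$ colors, which is the number in the theorem.

Every vertex of $I_i$ is good, because none of its neighbors lies in $I_i$ and so none shares its color. It remains to deal with $R$.

**Step 2: a vertex of $R$ is rarely bad.** Fix $v\in R$ and $i\le t$, and let $m$ be the number of neighbors of $v$ in $I_i$. Then $m\ge1$ because $I_i$ is maximal, and $m\le s$ because $I_i$ is independent.

Let $j=\lceil\log(2m)\rceil$ and $p=2^{-j}$, so that $1\le j\le\ell$ and $\frac14<mp\le\frac12$. The color $(i,j)$ appears exactly once in $N[v]$ with probability
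$$mp(1-p)^{m-1}\ \ge\ mp(1-mp)\ \ge\ \tfrac{3}{16}.$$
The sets $I_1,\dots,I_t$ are disjoint, so $v$ has $t$ independent such chances. Since $(13/16)^7<1/4$,
$$\Pr(v\text{ is bad})\ \le\ \left(\tfrac{13}{16}\right)^{t}\ \le\ 4^{-\log(2\Delta)}\ =\ \frac1{4\Delta^2}. \tag{1}$$

**Step 3: with positive probability, no vertex is bad.** Whether $v\in R$ is bad depends only on the random colors in $N(v)$, and at most $\Delta^2$ vertices share a neighbor with $v$. By (1), the Lovász Local Lemma [5] now finishes the proof. To keep the argument self-contained, we write out the case we need.

For $S\subseteq R$, let $q(S)$ be the probability that all vertices of $S$ are good. Put $\delta=1/(2\Delta^2)$. We show by induction on $|S|$ that
$$q(S\cup\{v\})\ \ge\ (1-\delta)\,q(S)\qquad\text{for every } v\in R\setminus S. \tag{2}$$

Let $T$ be the set of vertices of $S$ that share no neighbor with $v$. We can rebuild $S$ from $T$ by adding at most $\Delta^2$ vertices, one at a time. Each is added to a set smaller than $S$, so the induction hypothesis gives
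$$q(S)\ \ge\ (1-\delta)^{\Delta^2}q(T)\ \ge\ \tfrac12\,q(T).$$
(If $S=\emptyset$, nothing is added and no hypothesis is needed.)

The events "$v$ is bad" and "all of $T$ is good" depend on disjoint sets of random colors, so they are independent. Hence, by (1),
$$q(S)-q(S\cup\{v\})\ \le\ \Pr(v\text{ is bad and all of $T$ is good})\ \le\ \frac{q(T)}{4\Delta^2}\ \le\ \delta\,q(S).$$

This proves (2). Starting from $q(\emptyset)=1$, we get $q(R)\ge(1-\delta)^{|R|}>0$. So in some outcome every vertex is good. $\qquad\blacksquare$

## 3. Comparison and credit

**What has been removed.** Written out in full, the proof in [3] consists of the distance-3 decomposition followed by the proof of (PT). The latter (see [9], or the list version in [7]) has four parts:

1. The hypergraph is trimmed to bound the sizes of its edges.
2. Vertices get geometrically distributed colors, and the probability that an edge has no unique color is shown to be exponentially small in $r$. This is done by counting set partitions, with a further argument for edges of more than $2r-1$ vertices.
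3. A tail estimate bounds the number of colors used.
4. The Local Lemma is applied.

Our proof needs no distance-3 decomposition, auxiliary hypergraph, trimming, partition counting or tail estimate.

The new point is to give *each maximal independent set its own palette*. This has two effects. First, every randomly colored vertex is automatically good, so these vertices need no separate treatment. Second, the layers become independent trials for every other vertex. It is then enough that one trial succeeds with constant probability, and this one-line calculation replaces the exponential estimate in part 2.

**What is borrowed.** The individual ingredients are known.

- Removing $O(\log\Delta)$ layers so that each remaining vertex has a neighbor in every layer is the strategy of [3].
- The first classes of a greedy coloring serve as such layers in [2, 8]. There they are pooled and colored uniformly at random, which costs a factor $k$ in place of $\log k$.
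- Geometrically distributed colors are combined with the Local Lemma in [9].
- Sampling at rate $2^{-j}$ to isolate one of an unknown number of neighbors underlies the $O(\log^2 n)$ bound of [9] and the $O(\log k\log n)$ bound of [2]. It appears earlier in the work of Valiant and Vazirani [10] and of Bar-Yehuda, Goldreich and Itai [1].
- Step 3 is the standard inductive proof of the Local Lemma of Erdős and Lovász [5], specialized to our events.
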